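# A short proof of the constant and Fibonacci dichotomies for ordered edge-coloured graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klazar proved that the counting function of a hereditary class of edge-coloured ordered complete graphs is either eventually constant or at least $n$, and is either polynomially bounded or at least the Fibonacci number $F_n$. We give a short proof of both statements for any finite number of colours. The only outside result used is the Erdős–Szekeres lemma on monotone subsequences. One counting lemma replaces the uses of Ramsey's theorem and the analysis of unavoidable configurations in earlier proofs.

## 1. Introduction

Fix a set of $l$ colours. A *colouring* of size $N$ is a map $\chi$ assigning a colour $\chi(x,y)=\chi(y,x)$ to each edge of the complete graph on $[N]=\{1,\dots,N\}$. The *pattern* of a set $Z\subseteq[N]$ is the colouring obtained by restricting $\chi$ to $Z$ and renumbering $Z$ in increasing order. A set $X$ of colourings is *hereditary* if it contains all patterns of its members. Let $X_n$ be the set of members of size $n$. Put $F_1=1$, $F_2=2$ and $F_n=F_{n-1}+F_{n-2}$.

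**Theorem** (Klazar [9, Theorems 3.1 and 3.8]). *Let $X$ be a hereditary set of colourings.*

1. *(Fibonacci dichotomy.) Either there is $c>0$ such that $|X_n|\le n^c$ for all $n\ge1$, or $|X_n|\ge F_n$ for all $n\ge1$.*
2. *(Constant dichotomy.) Either $|X_n|$ is eventually constant, or $|X_n|\ge n$ for all $n\ge1$.*

Klazar lets the colours form a finite poset and considers ideals, which are closed under lowering colours as well as taking patterns. Every such ideal is hereditary, so the statement above is his theorem at full strength.

### Previous proofs

Kaiser and Klazar [8] proved both dichotomies for permutations. Huczynska and Vatter [7] gave a structural proof of the Fibonacci dichotomy in that special case. For ordered graphs and colourings, I know of three proofs.

* **Balogh, Bollobás and Morris** [1] treat $l=2$. They prove more, describing all speeds below $2^{n-1}$. They find one of ten basic structures, make some of these uniform using Ramsey's theorem with $2^{16}$ colours, and count subgraphs by cases.
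* **Klazar** [9] proves the two dichotomies separately, through thirteen auxiliary statements, and uses Ramsey's theorem in each proof. His Fibonacci proof needs a reduction to two colours, four types of "wealthy" colourings, and an induction that finds identity or triangular submatrices in 0–1 matrices.
* **Oudrar** [10] obtains the Fibonacci dichotomy for ordered binary structures. She uses well-quasi-ordering, Ramsey's theorem, and the profiles of a finite basis of infinite structures. For ordered reflexive directed graphs this basis has 1242 members.

In related work, Bollobás, Brightwell and Morris [2] sharpen the bounded case for $l=2$ by means of a shadow inequality, and Hančl and Klazar [6] extend the method of [9] to hypergraphs.

### What is new

The contribution is the proof. Its main step, Lemma 2, shows that a *chain* of $n$ sets yields $F_n$ patterns. A chain is given by just $n-1$ conditions of the form "these two edges have different colours". All other edges are irrelevant, so there is nothing to make uniform, no list of configurations to examine, and no need to reduce the number of colours. Chains are easy to find once we look at the *leftmost* vertex that distinguishes two consecutive vertices.

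The proof also gives a finite statement with a polynomial bound independent of $l$, which I have not seen stated before: *a colouring with fewer than $F_n$ patterns of size $n$ has at most $8n^4$ homogeneous blocks* (Lemma 3). Both dichotomies are deduced from it.

Several ingredients are borrowed, and all are proved below. Homogeneous blocks, and the use of monotone subsequences of distinguishing vertices, come from [1]. Reading a Fibonacci string along a back-and-forth path, and the final deletion argument, come from [9]. Step 2 of Lemma 3 is the "line, stack or wave" argument for ordered matchings (see [4]). The mutually splitting pairs in Step 3 are the "corners" of [3].

We use the Erdős–Szekeres lemma [5] in this form: *a sequence of more than $(r-1)(s-1)$ distinct numbers has a decreasing subsequence of length $r$ or an increasing subsequence of length $s$.*

## 2. Blocks

Write $A<B$ if every vertex of $A$ precedes every vertex of $B$. A set is *monochromatic* if all edges inside it have the same colour. A vertex $v$ *splits* a set $A$ if $v\notin A$ and the edges from $v$ to $A$ do not all have the same colour.

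A *break* is a pair $\{x,x+1\}$ that is split by some vertex. Cutting $[N]$ in the middle of every break partitions it into intervals, called *blocks*.

**Lemma 1.** *An interval contains no break if and only if it is monochromatic and no vertex splits it.*

*Proof.* The "if" direction is immediate. Suppose that the interval $J$ contains no break. Then moving one end of an edge by one step within $J$, avoiding the other end, preserves its colour. Such moves take every edge from $v\notin J$ to $J$ to the edge $\{v,\min J\}$. They also take every edge inside $J$ to $\{\min J,\min J+1\}$. ∎

Thus each block is monochromatic, and all edges between two given blocks have the same colour.

## 3. The Fibonacci dichotomy

A *chain* of length $n$ is a sequence $I_1,\dots,I_n$ of nonempty vertex sets such that

* for $i\ne j$, either $I_i<I_j$ or $I_j<I_i$;
* for each $i<n$, some vertex of $I_i$ splits $I_{i+1}$.

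The sets need not be listed from left to right.

**Lemma 2.** *A colouring with a chain of length $n$ has at least $F_n$ patterns of size $n$.*

*Proof.* For $i<n$ choose $v_i\in I_i$ splitting $I_{i+1}$, and choose any $v_n\in I_n$. For $i\ge2$, the edges from $v_{i-1}$ to $I_i$ have at least two colours, so there is $u_i\in I_i$ with
$$\chi(v_{i-1},u_i)\ne\chi(v_{i-1},v_i).$$

There are $F_n$ sets $S\subseteq\{2,\dots,n\}$ with no two consecutive elements: the recurrence follows by asking whether $n\in S$. For each such $S$ put
$$Z_S=\{u_i:i\in S\}\cup\{v_i:i\in[n]\setminus S\}.$$
The vertex taken from $I_i$ occupies the same position in every $Z_S$.

Let $S\ne T$, and let $i$ be the least index at which they differ, say $i\in S\setminus T$. Then $i-1\notin S$, and hence $i-1\notin T$. So the edge between the vertices taken from $I_{i-1}$ and $I_i$ has colour $\chi(v_{i-1},u_i)$ in $Z_S$, and colour $\chi(v_{i-1},v_i)$ in $Z_T$. The two patterns are therefore different. ∎

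**Lemma 3.** *Let $n\ge2$. A colouring with at least $8n^4$ breaks has at least $F_n$ patterns of size $n$.*

*Proof.* **Step 1: choose witnesses.** Reversing the vertex order if necessary, we may assume that at least $4n^4$ breaks $\{x,x+1\}$ are split by a vertex to their left. The *witness* of such a break is the leftmost vertex $w$ that splits it, so $w<x$. Keep $n^4$ of these breaks that agree in the parity of $x$ and in the parity of $w$. They are pairwise disjoint.

Suppose that $n$ of them have the same witness $w$. Take $w$ and one vertex from each of $n-1$ of these breaks. The $2^{n-1}\ge F_n$ resulting patterns differ in the edges at their first vertex, and we are done.

Otherwise there are at least $n^4/(n-1)>n^3$ different witnesses. Keep $n^3$ breaks whose witnesses are distinct and greater than $1$.

**Step 2: order the witnesses.** We claim that among these there are $n$ breaks $P_i=\{x_i,x_i+1\}$, with $P_1<\dots<P_n$, whose witnesses $w_i$ satisfy one of the following:

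* (a) $x_i<w_{i+1}$ for all $i<n$;
* (b) $w_1,\dots,w_n$ is monotone, and all its terms are less than $x_1$.

List the $n^3$ breaks from left to right. By Erdős–Szekeres, their witnesses have a decreasing subsequence of length $n$ or an increasing subsequence of length $n^2$. A decreasing one gives (b). Cut an increasing one into $n$ consecutive groups of $n$. If in some group the last witness lies to the left of the first break, that group gives (b). If not, the first breaks of the $n$ groups give (a).

**Step 3: form a chain.** By Lemma 2 it suffices to find a chain of length $n$.

In case (a), take the disjoint intervals
$$I_1=\{w_1\},\qquad I_{i+1}=[x_i,\,x_{i+1}-1]\quad(1\le i<n).$$
They form a chain, because $w_i\in I_i$ splits $P_i\subseteq I_{i+1}$.

In case (b), put $Q_i=\{w_i-1,w_i\}$. The vertex $w_i\in Q_i$ splits $P_i$. Conversely, some vertex of $P_i$ splits $Q_i$, since otherwise
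$$\chi(w_i,x_i)=\chi(w_i-1,x_i)=\chi(w_i-1,x_i+1)=\chi(w_i,x_i+1),$$
contradicting that $w_i$ splits $P_i$. The middle equality holds because $w_i$ is the *leftmost* vertex splitting $P_i$.

The $Q_i$ are disjoint, since the $w_i$ are distinct and have the same parity. By (b), they occur in monotone order and all lie to the left of $P_1<\dots<P_n$. Hence the first $n$ terms of
$$Q_1,\quad P_1\cup P_2,\quad Q_2\cup Q_3,\quad P_3\cup P_4,\quad Q_4\cup Q_5,\quad\dots$$
satisfy the first condition for a chain. They satisfy the second because the $i$th term contains one of $P_i,Q_i$ and the next term contains the other. ∎

**Proof of part 1 of the Theorem.** Suppose that $|X_n|<F_n$ for some $n$. If $n=1$, then $X_N$ is empty for every $N\ge1$. Otherwise, by Lemma 3, every member of $X$ has at most $m=8n^4$ blocks. A colouring is determined by the positions of its breaks and the colours inside and between its blocks. Therefore
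$$|X_N|\le N^{m-1}\,l^{m^2}.$$
Put $c=m+m^2\log_2 l$. Then $|X_N|\le N^c$ for $N\ge2$, and also $|X_1|\le1$. ∎

## 4. The constant dichotomy

**Lemma 4.** *Let $n\ge2$. A colouring with two blocks of size at least $n$ has at least $n$ patterns of size $n$.*

*Proof.* Let the blocks be $B<B'$. The interval $J=[\min B,\max B']$ contains a break. By Lemma 1, one of the following cases holds. In each we choose a colour $a$ and vertices $p<q$ with $\chi(p,q)\ne a$.

*Case 1: some vertex $p$ splits $J$.* By symmetry assume $p<\min J$. Let $a$ be the colour of the edges from $p$ to $B$, and let $q$ be the first vertex of $J$ with $\chi(p,q)\ne a$. Since $p$ does not split $B'$, we have $\max B<q\le\min B'$.

*Case 2: $J$ is not monochromatic.* Let $a$ be the colour inside $B$. Choose $p<q$ in $J$ with $\chi(p,q)\ne a$ and with $q$ as small as possible. Since $B'$ is a block, every colour occurring in $J$ already occurs in $[\min B,\min B'+1]$. Hence $\max B<q\le\min B'+1$.

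For $i=0,\dots,n-1$, let $Z_i$ consist of $p$, any $i$ vertices of $B\setminus\{p\}$, and the first $n-1-i$ of the vertices $q,q+1,\dots$. These vertices exist because $|B|,|B'|\ge n$.

The pattern of $Z_i$ determines $i$. In Case 1, the edges at its first vertex, read from left to right, begin with exactly $i$ edges of colour $a$. In Case 2, its longest initial segment with all edges of colour $a$ has exactly $i+1$ vertices. So the $n$ patterns are distinct. ∎

**Proof of part 2 of the Theorem.** Suppose that $|X_n|<n$ for some $n$. As before, we may assume $n\ge2$. Since $n\le F_n$, Lemma 3 shows that each member of $X$ has at most $8n^4$ blocks. By Lemma 4, at most one of them has $n$ or more vertices. So at most $d=8n^5$ vertices lie outside a largest block.

Let $N\ge2d+3$ and $\chi\in X_N$. The largest block is an interval that misses at most $d$ vertices, so it contains $d+1$, $d+2$ and $d+3$. Thus
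$$\chi(d+1,d+2)=\chi(d+2,d+3),\qquad \chi(d+1,v)=\chi(d+2,v)\quad\text{for }v\notin\{d+1,d+2\}.$$
These equations recover $\chi$ from the pattern of $[N]\setminus\{d+1\}$. Deleting the vertex $d+1$ is therefore an injection $X_N\to X_{N-1}$. The nonnegative integers $|X_N|$ are eventually nonincreasing, and hence eventually constant. ∎
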